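# Sharp vanishing order for Baouendi–Grushin equations with bounded potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known bounds for the vanishing order of solutions of Baouendi–Grushin Schrödinger equations require the potential to vanish on the degeneracy set. We remove this requirement, in all dimensions, for every degeneracy exponent $\beta>0$, and for variable coefficients. If $|V|\le K$, the vanishing order is $O(K^{\max\{2/3,(\beta+1)/2\}})$, with an extra factor $(\log K)^{1/3}$ at $\beta=1/3$. Examples show that the power is sharp.

## 1. Results

Let $m,k\ge1$, $\beta>0$, $b=\beta+1$, and $(z,t)\in\mathbb R^m\times\mathbb R^k$. Put
$$X_i=\partial_{z_i},\quad X_{m+j}=|z|^\beta\partial_{t_j},\quad \rho=(|z|^{2b}+b^2|t|^2)^{1/(2b)},\quad \psi=(|z|/\rho)^{2\beta}.$$
Let $B_r=\{\rho<r\}$ and $M=\{z=0\}$. Write $\|u\|_r=\|u\|_{L^2(B_r)}$ and $\mathcal H=\{u\in L^2: Xu\in L^2\}$. We study $L=L_A=\sum X_i(a_{ij}X_j\,\cdot\,)$, understood weakly, under the following hypothesis.

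**(A)** The matrix $A$ is real, symmetric, continuous, and locally Lipschitz off $M$. It satisfies $\Lambda^{-1}I\le A\le\Lambda I$, $A(0)=I$ and $|X_la_{ij}|\le\Lambda$. Its $m\times k$ block $A_{12}$ vanishes on $M$.

The hypothesis of Garofalo–Vassilev [GV], used in [BG1], is stronger.

**(H)** In addition, $|a_{ij}-\delta_{ij}|\le\Lambda\rho$ if $i,j\le m$, and $|a_{ij}-\delta_{ij}|\le\Lambda|z|\psi^{1/2}$ otherwise. Also $|X_la_{ij}|\le\Lambda\psi^{1/2}$ unless $i,j,l\le m$.

Let $F=\rho\,(AX\rho\cdot X\rho)^{-1}\sum a_{ij}X_i\rho\,X_j$.

### Previous results

For $Lu=Vu$, Banerjee and Garofalo [BG1] bounded the vanishing order by $C\sqrt K$, assuming (H) and $|V|+|FV|\le K\psi$. For $|V|\le K\psi$, the bound $CK^{2/3}$ is due to Banerjee–Garofalo–Manna [BGM] when $A=I$, and to Banerjee–Manna [BM] for variable coefficients. These hypotheses exclude even nonzero constant potentials.

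Without the factor $\psi$, the results on vanishing at a point of $M$ known to me are qualitative. Strong unique continuation holds in the following cases.

- $A=I$ and $V\in L^p$ with $p$ large: for $\beta=k=1$, $m\ge2$ (Garofalo–Shen [GS]), and for integer $\beta$ with restrictions on the dimensions (De Bie–Lian [DL]).
- $A=I$ and $V$ in a first-order Sobolev space (Abatangelo–Ferrero–Luzzini [AFL]).
- $|V|\le C\rho^{\sigma-2}$ with $\sigma>0$, under a form of (H), provided $m\ge3$ and $\beta\le1$ (Banerjee–Garofalo [BG2], 2026).

For eigenfunctions of analytic sub-Laplacians of step $\beta+1$ with eigenvalue $K$, Laurent and Léautaud [LL] proved the lower bound $\exp(-CK^{(\beta+1)/2})$ on a fixed open set.

### New results

Fix $0<\sigma\le1$ and $0\le\gamma\le1$, and put
$$\kappa=\frac{\beta+1}{2(1+\beta\gamma)}.$$
For $K,K'\ge2$ define
$$\Theta=\begin{cases}K^\kappa,&\kappa>2/3,\\ K^{2/3}(\log K)^{1/3},&\kappa=2/3,\\ K^{2/3},&\kappa<2/3,\end{cases}\qquad \Theta'=\begin{cases}K'^{\,\beta+1},&\beta>1,\\ K'^{\,2}\log K',&\beta=1,\\ K'^{\,2},&\beta<1.\end{cases}$$

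**Theorem 1.** Assume (A) in $B_1$. There are $r_0\in(0,1)$ and $C$, depending only on $m,k,\beta,\Lambda,\sigma,\gamma$, with the following property. Let $u\in\mathcal H(B_{r_0})$ be real or complex, with $\|u\|_{r_0/3}\ne0$ and
$$|Lu|\le K\rho^{\sigma-2}\psi^\gamma|u|+K'\rho^{\sigma-1}|Xu|\quad\text{in }B_{r_0}\setminus\{0\}.\tag{1.1}$$
Put $N=\Theta+\Theta'+\log(\|u\|_{r_0}/\|u\|_{r_0/3})$. Then
$$\|u\|_{2r}\le e^{CN}\|u\|_r,\qquad \|u\|_r\ge(r/r_0)^{CN}\|u\|_{r_0}\qquad(0<r\le r_0/6).\tag{1.2}$$

Bounded potentials correspond to $\gamma=0$. For example, for $\Delta_z+|z|^2\Delta_t$ the vanishing order is at most linear in $\|V\|_\infty$. The case $\gamma=1$ recovers the $K^{2/3}$ bounds of [BGM, BM].

If $u$ satisfies (1.1) in $B_1\setminus\{0\}$ and vanishes to infinite order at $0$, then $u=0$ in $B_{r_0/3}$. Elliptic unique continuation off $M$ then gives $u\equiv0$. This removes both restrictions $m\ge3$ and $\beta\le1$ from [BG2].

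**Theorem 2.** Assume (H) in $B_{r_0}$, where now $r_0\le1$ is arbitrary. Let $V$ be real with $|V|+|FV|\le K\rho^{\sigma-2}\psi^\gamma$. If $u\in\mathcal H(B_{r_0})$ solves $Lu=Vu$ and $\|u\|_{r_0/3}\neq 0$, then (1.2) holds with
$$N=K^\kappa+\log(\|u\|_{r_0}/\|u\|_{r_0/3}),$$
and with $C$ depending also on $r_0$.

The main theorem of [BG1] follows from the case $\gamma=1$.

**Theorem 3.** Let $A=I$. In (1.2), $K^\kappa$ cannot be replaced by $o(K^\kappa)$ in Theorem 1 for any $m,k$, nor in Theorem 2 for $k\ge2$. For $k\ge2$, $K^{2/3}$ cannot be replaced by $o(K^{2/3})$ in Theorem 1.

I do not know whether the logarithm at $\kappa=2/3$ is needed, and I do not claim that $\Theta'$ is optimal. The case $\sigma=0$ and general $L^p$ potentials are not treated.

**Method.** The main new ingredient is a non-radial Carleman weight. It contains a convex function of the distance to $M$, measured in the conformal metric attached to $L$. This gives a gain that increases towards $M$. In a very thin tube around $M$ the conjugated operator is coercive, and we invert it directly.

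Convexified radial weights and Rellich identities are standard; see [GV, BGM, BM] in this setting. The treatment of differentiable potentials and the extra term that yields doubling follow Donnelly–Fefferman [DF] and Bakri [B]. Adapting a non-radial weight to the potential is in the spirit of Koch–Tataru [KT].

## 2. Preliminaries

Throughout, $\tau$ is a large parameter, and constants in estimates do not depend on $\tau,r,K,K'$. Integrals with no measure shown are Lebesgue integrals. Set
$$d_0=\frac{|z|^b}{b},\quad \theta=\frac z{|z|},\quad R=\frac{\rho^b}{b}=(d_0^2+|t|^2)^{1/2},\quad s=\log R,\quad x=\frac{d_0}R,$$
$$\hat x=x+\tau^{-1},\qquad\hat\psi=\hat x^{2\beta/b},\qquad E_i=|z|^{-\beta}X_i.$$
Note that $\psi=x^{2\beta/b}$. For $p\in\mathbb R^{m+k}$, let $p'$ denote its first $m$ components. Let $\mathcal H_c$ consist of the real functions in $\mathcal H$ with compact support in the punctured ball. Smooth functions are dense in $\mathcal H_c$: mollify first in $t$, then in $z$.

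### The conformal metric

Let $G$ be a uniformly elliptic symmetric matrix, continuous and locally Lipschitz off $M$. It will be $A$ or a regularization of $A$. Off $M$ define
$$\bar g^{-1}=\sum G_{ij}E_i\otimes E_j,\qquad g=R^{-2}\bar g,\qquad d\nu=|z|^{2\beta}R^{-2}dz\,dt=b^2\psi\rho^{-2}dz\,dt.$$
The symbols $\nabla$, $\nabla^2$ and $\langle\cdot,\cdot\rangle$ refer to $g$. We put $\Delta=\operatorname{div}_\nu\nabla$ and write $\|\cdot\|$ for the norm of $L^2(\nu)$. Then
$$\langle\nabla v,\nabla\phi\rangle\,d\nu=GXv\cdot X\phi\,dz\,dt,\qquad\Delta=\frac{\rho^2}{b^2\psi}L_G.$$

We have $[E_i,E_j]=\sum c_{ij}^lE_l$, where $|c^l_{ij}|\le C/d_0$, and $c_{ij}^l=0$ unless $i,j,l\le m$. For a function $f$ put $p=GEf$, and for $\xi\in\mathbb R^{m+k}$ put $\xi^\sharp=\sum(G\xi)_iE_i$. The Hessian is half the Lie derivative of the metric along the gradient, so
$$\bar\nabla^2f(\xi^\sharp,\xi^\sharp)=\sum_{i,j}(G\xi)_i\xi_jE_ip_j+\sum_{i,j,l\le m}(G\xi)_ip_jc_{ij}^l\xi_l-\frac12\sum_jp_j(E_jG)\xi\cdot\xi.\tag{2.1}$$
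Direct computation and the conformal change formula give
$$R^{-2}\Delta f=\sum_iE_ip_i+\frac{\beta}{b\,d_0}\,\theta\cdot p',\tag{2.2}$$
$$\nabla^2f=\bar\nabla^2f+ds\otimes df+df\otimes ds-\langle\nabla s,\nabla f\rangle g.\tag{2.3}$$

Call $Y=\sum p_jE_j$ *tangential* if $p$ is continuous and, locally in the punctured ball, $|Ep|\le C$ and $|p'|\le Cd_0$. Then $|Yd_0|\le Cd_0$. Inserting cutoffs in $d_0$ shows that integration by parts along $Y$ produces no term on $M$.

**Lemma 2.1.** Put $\mathbf n=E(R^2/2)=(d_0\theta,t)$ and $p=G\mathbf n$, so that $\nabla s=\sum p_jE_j$. Let
$$\mathsf e=|G-I|+\frac{|G_{12}|}x+\sum_i|(E_iG)\mathbf n|+\Big|\sum_jp_jE_jG\Big|.$$
Then $|\nabla^2s|+|\Delta s-n_0|\le C\mathsf e$, where $n_0=k+(m-2)/b$. If $\mathsf e$ is locally bounded, then $\nabla s$ is tangential.

*Proof.* For $G=I$, the field $\nabla s=b^{-1}z\cdot\partial_z+t\cdot\partial_t$ satisfies $[E_i,\nabla s]=E_i$. In that case $\bar\nabla^2(R^2/2)=\bar g$ and $R^{-2}\Delta(R^2/2)=n_0+2$.

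In general, $Ep-E\mathbf n=O(\mathsf e)$ and $p'-\mathbf n'=O(\mathsf e\,d_0)$. By (2.1) and (2.2), both identities persist with error $O(\mathsf e)$. Now use $|\nabla s|^2=1+O(|G-I|)$ and
$$\nabla^2s=R^{-2}\big(\bar\nabla^2(R^2/2)-|\nabla s|^2\bar g\big),\qquad\Delta s=R^{-2}\Delta(R^2/2)-2|\nabla s|^2.\qquad\square$$

For $G=A$, hypothesis (A) gives $\mathsf e\le C\rho\psi^{-1/2}$ near $0$. Hypothesis (H) gives $\mathsf e\le C\rho$. Indeed, under (H) we have $|p'|\le Cd_0$ and $|E_la_{ij}|\le\Lambda\rho^{-\beta}$ unless $i,j,l\le m$. The remaining derivatives are $O(|z|^{-\beta})$ and are multiplied by $\mathbf n'$ or $p'$.

Define two energy densities:
$$e(v)=|\nabla v|^2+\tau^2v^2,\qquad\hat e(v)=|Xv|^2+\tau^2\hat\psi\rho^{-2}v^2.$$
If $|\nabla\varphi|\le C$, then $|X\varphi|^2\le C\psi\rho^{-2}$, and so $\hat e(e^{\tau\varphi}u)\asymp e^{2\tau\varphi}\hat e(u)$.

**Lemma 2.2.** Let $w>0$ be uniformly comparable to a constant on each slice $\{z:\tau x(z,t)\le2\}$. Then for $v\in\mathcal H_c$,
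$$\int w\,\hat e(v)\asymp\int w\,e(v)\,d\nu.$$

*Proof.* Where $\tau x\ge1$ we have $\psi\asymp\hat\psi$. On a slice, $\rho\asymp|t|^{1/b}$. The slice is a ball of radius $\varrho\asymp\rho\tau^{-1/b}$, and $\tau^2\hat\psi\rho^{-2}\asymp\varrho^{-2}$ on it. Now apply Poincaré's inequality in the form
$$\varrho^{-2}\int_{\tau x\le2}v^2dz\le C\int_{\tau x\le2}|\partial_zv|^2dz+C\varrho^{-2}\int_{1\le\tau x\le2}v^2dz.\qquad\square$$

### The commutator inequality

In the rest of this section, $Y=\nabla\varphi$ is tangential and $V$ is real. We assume that $\nabla^2\varphi,\Delta\varphi,V,YV$ are locally bounded in the punctured ball, and put $U=R^2|z|^{-2\beta}V$.

**Lemma 2.3 (Rellich identity).** If $v\in\mathcal H_c$ and $f=(\Delta-U)v\in L^2(\nu)$, then
$$-2\int f\,Yv\,d\nu=\mathcal R(v):=\int\Big[2\nabla^2\varphi(\nabla v,\nabla v)-\Delta\varphi\,|\nabla v|^2-(YU+U\Delta\varphi)v^2\Big]d\nu.$$

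*Proof.* We use inner variations, to avoid second derivatives of $v$. In the coordinates $(d_0\theta,t)$, the metric $g$ is locally comparable to the Euclidean one, and $Y$ is Lipschitz and tangent to $M$. Its local flow $\Phi_h$ is therefore bi-Lipschitz, preserves $M$, and changes $|z|$ and $\nu$ by bounded factors. Hence $v\mapsto v_h=v\circ\Phi_h$ is uniformly bounded in $\mathcal H$ for small $h$ and fixed compact support.

Let $\mathcal E(v)=\int(|\nabla v|^2+Uv^2)d\nu$. Change variables, and differentiate the transported metric, measure and potential in $h$. This gives
$$\mathcal E(v_h)-\mathcal E(v)=\int_0^h\mathcal R(v_{h'})\,dh'$$
for smooth $v$. Both forms are bounded on $\mathcal H$, so the identity holds for all $v$ by density.

The same identity with $U=0$, together with weak convergence, shows that $v_h\to v$ in $\mathcal H$. Thus $\mathcal E(v_h)-\mathcal E(v)=h\mathcal R(v)+o(h)$. Also $(v_h-v)/h\to Yv$ in $L^2(\nu)$, and the equation gives
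$$\mathcal E(v_h)-\mathcal E(v)=-2\int f(v_h-v)\,d\nu+\mathcal E(v_h-v).$$
Lemma 2.2 with a large fixed $\tau$ yields $\mathcal E(v_h-v)\ge-C\|v_h-v\|^2\ge-Ch^2$. Divide by $h$, and let $h\to0^+$ and $h\to0^-$. $\square$

Let $q$ be continuous with $|\nabla q|$ locally bounded. Set
$$P=e^{\tau\varphi}(\Delta-U)e^{-\tau\varphi},\qquad S=\Delta-U+\tau^2|\nabla\varphi|^2,\qquad T=-2Y-q.$$
Then $P=S+\tau T+\tau(q-\Delta\varphi)$. Suppose that $v\in\mathcal H_c$ and $Pv\in L^2(\nu)$. Lemma 2.3 and integration by parts give $\int Sv\,Tv\,d\nu=\int\mathcal I\,d\nu$, where
$$\begin{aligned}\mathcal I={}&2\nabla^2\varphi(\nabla v,\nabla v)+2\tau^2\nabla^2\varphi(Y,Y)v^2+(q-\Delta\varphi)\big(|\nabla v|^2-\tau^2|Y|^2v^2\big)\\&+v\langle\nabla q,\nabla v\rangle+\big((q-\Delta\varphi)U-YU\big)v^2.\end{aligned}\tag{2.4}$$
Expanding $\|Sv+\tau Tv\|^2$, we obtain
$$\tau^2\|Tv\|^2+2\tau\int\mathcal I\,d\nu\le2\|Pv\|^2+2\tau^2\|(q-\Delta\varphi)v\|^2.\tag{2.5}$$

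**Lemma 2.4.** Suppose also that $|Y|\le C$, that $Ys\le-1/C$, and that $v$ is supported in $\{\rho\ge r\}$. Let $w_0$ satisfy $0<w_0\le C\tau^2$, $|\nabla w_0|\le C\tau w_0$ and $|q-\Delta\varphi|\le Cw_0$. Then, with $w=w_0+r/\rho$,
$$\int w\,e(v)\,d\nu\lesssim\|Pv\|^2+\tau^2\|Tv\|^2+\int(\tau^2w_0+w|U|)v^2d\nu.$$

*Proof.* For $\zeta=r/\rho\le1$ we have $Y\zeta\gtrsim\zeta$ and
$$\int\zeta v\,Tv\,d\nu=\int\big(Y\zeta-(q-\Delta\varphi)\zeta\big)v^2d\nu.$$
Hence $\int\zeta v^2d\nu\lesssim\|Tv\|^2+\int w_0v^2d\nu$. Next, testing $Pv$ against $wv$ gives
$$\int w|\nabla v|^2d\nu\lesssim\int w\big(|v||Pv|+(\tau^2+|U|)v^2+\tau|v||\nabla v|\big)d\nu.$$
Young's inequality and $w\le C\tau^2$ finish the proof. $\square$

## 3. A radial Carleman estimate

**Proposition 3.1.** Under the hypotheses of Theorem 2 there is a function $\varphi(s)$, with $\varphi'\le-1/C$ and $|\varphi+s|\le C$, such that the following holds for $\tau\ge CK^\kappa$. If $u\in\mathcal H_c$ is supported in $\{r\le\rho<r_0\}$, then
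$$\int\Big(\tau\rho^\sigma+\frac r\rho\Big)e^{2\tau\varphi}\hat e(u)\le C\int e^{2\tau\varphi}\frac{\rho^2}\psi|(L-V)u|^2\tag{3.1}$$
whenever the right side is finite.

*Proof.* Take $G=A$, and put $\mu=|\nabla s|^2\asymp1$. With $J$ to be chosen, let
$$\varphi'=-e^{-J\rho^\sigma},\qquad q=n_0\varphi'+2\mu\varphi''.$$
Then $\varphi''=J(\sigma/b)\rho^\sigma|\varphi'|$, and $\varphi+s$ is bounded. Lemma 2.1 gives $|\nabla\mu|\le C\rho$ and
$$\nabla^2\varphi=\varphi''ds^2+O(\rho|\varphi'|),\qquad q-\Delta\varphi=\mu\varphi''+O(\rho|\varphi'|).$$
So the first line of (2.4) is at least
$$(\mu\varphi''-C\rho|\varphi'|)\big(|\nabla v|^2+\tau^2|Y|^2v^2\big).$$
Fix $J$ so large that this is $\gtrsim\rho^\sigma e(v)$. We have $|\nabla q|+|q-\Delta\varphi|\le C\rho^\sigma$. Hence, for large $\tau$, the term $v\langle\nabla q,\nabla v\rangle$ and the last term of (2.5) can be absorbed.

The field $Y$ is a bounded multiple of $F$, and $|Y\log(R^2|z|^{-2\beta})|\le C$. Also $\psi^\gamma\le\tau^{2-1/\kappa}\hat\psi$. Therefore
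$$(|U|+|YU|)v^2d\nu\le CK\tau^{-1/\kappa}\rho^\sigma\hat e(v)\,dz\,dt.$$
By Lemma 2.2, the potential terms can be absorbed when $\tau\ge CK^\kappa$. Thus
$$\tau^2\|Tv\|^2+\tau\int\rho^\sigma e(v)\,d\nu\le C\|Pv\|^2.$$
Apply Lemma 2.4 with $w_0=\tau\rho^\sigma$, absorbing its potential term in the same way. Then use Lemma 2.2 with $v=e^{\tau\varphi}u$. $\square$

## 4. A non-radial Carleman estimate

We now assume only (A), and work in $B_{4r_0}$ with $r_0$ small. Constants in this section do not depend on $r_0$. Put
$$\alpha_1=3-2/\kappa,\qquad\alpha_2=1-2/b.$$
Fix $\eta\in(0,1/b]$ with $\eta\le|\alpha_i|$ whenever $\alpha_i\ne0$. Define
$$\delta=\frac\sigma{8b},\qquad\epsilon=R^\delta,\qquad\omega=\frac1{\hat x}\Big(\hat x^\eta+(\tau\hat x)^{-\eta}+\frac1{\log\tau}\Big).$$
Then $\epsilon^4\asymp\rho^{\sigma/2}$, and
$$1+\hat x^{1/b-1}+\frac1{\tau\hat x^2}\lesssim\omega\lesssim\tau.\tag{4.1}$$

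**Theorem 4.1.** There are $r_0,\tau_0,C$ such that for each $\tau\ge\tau_0$ there is a weight $\varphi$, with $0\le\varphi+s\le C\epsilon$, for which
$$\int\Big(\tau\rho^{\sigma/2}\omega+\frac r\rho\Big)e^{2\tau\varphi}\hat e(u)\le C\int e^{2\tau\varphi}\frac{\rho^2}{\hat\psi}|Lu|^2.\tag{4.2}$$
This holds for all $u\in\mathcal H_c$ supported in $\{r\le\rho\le r_0\}$ with $Lu\in L^2$.

The proof has five steps.

### Step 1. Regularizing the coefficients

By (A), $|A(z,t)-A(0,t)|\le C|z|$. Joining two points of $M$ through the region $|z|=|t-t'|^{1/b}$ gives $|A(0,t)-A(0,t')|\le C|t-t'|^{1/b}$.

Let $h=R\hat x$ and $\lambda=h^{1/b}\asymp\rho\hat x^{1/b}$. With a standard mollifier $\jmath$ on $\mathbb R^k$, set
$$A^\sharp(z,t)=\int A(0,t-h\xi)\,\jmath(\xi)\,d\xi.$$
This matrix is block diagonal. Since $|Eh|\le C$ and $|EEh|\le C/d_0$, we have
$$|A^\sharp-A|\le C\lambda,\qquad|EA^\sharp|\le C\lambda/h,\qquad|EEA^\sharp|\le C\lambda/(hd_0).\tag{4.3}$$

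Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $c_0=1/(100b)$ and
$$G=A+\chi(\tau x/c_0)(A^\sharp-A).$$
Then $G=A$ where $\tau x\ge c_0$, and
$$|G-I|\le C\rho,\quad|G-A|+|G-A^\sharp|\le C\lambda,\quad|EG|\le C\lambda/h,\quad|G_{12}|\le C\lambda x/\hat x.\tag{4.4}$$
From now on we use the metric of this $G$, and $U=0$. Lemma 2.1 and (4.1) give
$$|\nabla^2s|+|\Delta s-n_0|\le C\lambda/\hat x\le C\rho\omega.\tag{4.5}$$

### Step 2. The distance to $M$

**Lemma 4.2.** For symmetric $m\times m$ matrices $\mathsf B$ near $I$ there is a function $D(z,\mathsf B)$ such that
$$\mathsf B\,\partial_zD\cdot\partial_zD=|z|^{2\beta},\qquad D(z,I)=d_0.$$
It is jointly $C^4$ for $z\ne0$ and homogeneous of degree $b$ in $z$. For the metric of any constant block diagonal matrix with upper block $\mathsf B$,
$$\bar\nabla^2D\ge0,\qquad R^{-2}\Delta D=a(\theta,\mathsf B)/D.$$
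Here $a$ is $C^2$, and $a(\theta,I)=a_0:=(m-1+\beta)/b$.

*Proof.* Parametrize $\mathsf B=I+\alpha(\sin\xi_{ij})$, where $\xi_{ij}=\xi_{ji}$ ranges over a torus $\mathbb T$ and $\alpha>0$ is small. Write $D=d_0(1+\phi)$, with $\phi$ a function on $S^{m-1}\times\mathbb T$. With $\Pi\phi=\phi\,\theta+b^{-1}\nabla_\theta\phi$, the equation becomes
$$\mathcal F(\phi):=2\phi+\mathsf B\,\Pi\phi\cdot\Pi\phi+(\mathsf B-I)\theta\cdot(\theta+2\Pi\phi)=0.$$
For a large even $j$, define the $H^j$ inner product by the operator $\mathsf D=(1-\Delta_{S^{m-1}\times\mathbb T})^{j/2}$. Then
$$(\mathcal F(\phi),\phi)_{H^j}\ge(2-C\alpha-C\|\phi\|_{H^j})\|\phi\|_{H^j}^2-C\alpha\|\phi\|_{H^j}.$$
Indeed, the part of $\mathsf D\mathcal F(\phi)$ with $j+1$ derivatives is a real vector field, of $C^1$ norm $O(\alpha+\|\phi\|_{H^j})$, applied to $\mathsf D\phi$. It is handled by one integration by parts. The other terms are bounded by Sobolev product estimates.

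For a suitable $C'$ and small $\alpha$, the right side is positive on the sphere $\|\phi\|_{H^j}=C'\alpha$. Brouwer's theorem gives a solution, inside this sphere, of each Galerkin projection of the equation onto a finite sum of eigenspaces. By compactness we obtain a solution $\phi\in H^j\subset C^4$ with $|\phi|<1$. When $\mathsf B=I$, we have $(1+\phi)^2=1$ at the extrema of $\phi$ in $\theta$, so $\phi=0$.

The formula for $\Delta D$ follows from homogeneity and (2.2). For the Hessian, note that $\bar g$ is a product metric. On its $z$-factor,
$$\bar\nabla^2(D^2/2)=D\bar\nabla^2D+dD\otimes dD$$
equals the metric when $\mathsf B=I$. By homogeneity and continuity it is positive definite for $\mathsf B$ near $I$. Thus $\bar\nabla^2D\ge0$ on the orthogonal complement of $\bar\nabla D$. The eikonal equation gives $\bar\nabla^2D(\bar\nabla D,\cdot)=0$. $\square$

Define
$$d=D(z,A^\sharp_{11}(z,t)),\qquad a=a(\theta,A_{11}^\sharp(z,t)),\qquad y=R^{\delta-1}d\asymp\epsilon x.$$
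Then $|a-a_0|\le C\rho$ and $|\nabla a|\le C\rho/x$.

Fix a point, and let $d_*$ be obtained from $d$ by freezing $A^\sharp$ there. At that point (4.3) gives $E(d-d_*)=O(\lambda)$ and $EE(d-d_*)=O(\lambda/d_0)$. Also $Ed_*=O(1)$, $EEd_*=O(1/d_0)$, $\partial_td_*=0$ and $(ER)'=x\theta$. We compare (2.1) and (2.2) with their frozen versions, using (4.4) and Lemma 4.2. This gives
$$GEd\cdot Ed=1+O(\lambda),\qquad GEd\cdot ER=O(x+\lambda),$$
$$\bar\nabla^2d\ge-C\frac\lambda{d_0}\bar g,\qquad R^{-2}\Delta d=\frac ad+O\Big(\frac\lambda{d_0}\Big).$$
By (2.3), (4.5) and the product rule, it follows that
$$\begin{gathered}|\nabla y|^2=\epsilon^2(1+O(x+\lambda)),\qquad\langle\nabla y,\nabla s\rangle=\epsilon\,O(x+\lambda),\\ \nabla^2y\ge-C\epsilon(1+\lambda/x)\,g,\qquad\Delta y=\epsilon^2a/y+\epsilon\,O(1+\lambda/x).\end{gathered}\tag{4.6}$$

### Step 3. The weight

We shall choose a small constant $c$, then a large constant $J$, and then $r_0$ and $\tau_0$. Until $c$ and $J$ are fixed, constants do not depend on them.

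Put $\ell=J/\tau$ and $\bar y=\max(y,\ell)$. Define $f$ on $[0,1]$ by $f(0)=f'(0)=0$ and
$$f''(y)=\frac1{\bar y}\Big(\bar y^\eta+(\ell/\bar y)^\eta+\frac1{\log\tau}\Big).$$
Each of the three summands of $f''$ has bounded integral over $[0,1]$. We have
$$y/\bar y\le f'\le Cy/\bar y,\qquad\ell/\bar y^2\le f''\le3/\bar y,\qquad\epsilon/\bar y\le C/\hat x.\tag{4.7}$$
In particular $f'\le Cx/\hat x$. The functions $f''$ and $f'/y$ are constant on $[0,\ell]$, and their derivatives are $O(y^{-2})$ for $y>\ell$.

Our weight is
$$\varphi=-s+\epsilon+cf(y).$$
It satisfies $0\le\varphi+s\le C\epsilon$ and $\nabla\varphi=-\nabla s+O(\epsilon)$. Since $f'(y)$ vanishes linearly on $M$, the field $Y=\nabla\varphi$ is tangential, and $\nabla^2\varphi$ and $\Delta\varphi$ are locally bounded.

Write $\mathsf r=c\epsilon+\rho\omega$. By (4.1) and (4.7), both $cf''\epsilon^2(x+\lambda)$ and $cf'\epsilon(1+\lambda/x)$ are $O(\mathsf r)$. Therefore (4.5) and (4.6) give
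$$\nabla^2\varphi\ge\delta^2\epsilon\,ds^2+cf''dy^2-C\mathsf r\,g,\tag{4.8}$$
$$\Delta\varphi=\delta^2\epsilon+n_0(\delta\epsilon-1)+c\epsilon^2(f''+af'/y)+O(\mathsf r).$$
Moreover $Yy=cf'\epsilon^2+\epsilon\,O(x+\lambda)$, so
$$cf''(Yy)^2\ge\tfrac12c^3\epsilon^4f''f'^2-C\mathsf r.\tag{4.9}$$

The function $a$ may be discontinuous on $M$. We replace it by $\hat a=a_0+(a-a_0)x/\hat x$, which satisfies $|a-\hat a|\le C\rho/(\tau\hat x)$ and $|\nabla\hat a|\le C\rho/\hat x$. Set
$$q=2\delta^2\epsilon+n_0(\delta\epsilon-1)+c\epsilon^2(f''+\hat af'/y).$$
By (4.1) and (4.7), for $\tau\ge1/c$,
$$q-\Delta\varphi=\delta^2\epsilon+O(\mathsf r),\qquad\nabla q=q_1\nabla y+O(\tau\mathsf r).\tag{4.10}$$
Here $q_1=c\epsilon^2(f'''+\hat a(f'/y)')$, and
$$|q_1|\le Cc\epsilon^2y^{-2}\mathbf 1_{y>\ell}\le CJ^{-1}c\,\tau\epsilon^2f''f'.$$

Introduce the nonnegative quantity
$$\mathcal J=cf''\big(\langle\nabla y,\nabla v\rangle^2+c^2\tau^2\epsilon^4f'^2v^2\big).$$
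The bounds on $\nabla q$ give
$$|v\langle\nabla q,\nabla v\rangle|\le\frac C{cJ}\mathcal J+C\mathsf r\,e(v).$$
Insert this and (4.8)–(4.10) in (2.4). We find
$$\mathcal I\ge\delta^2\epsilon\Big(|\nabla v|^2+\tau^2\big(2(Ys)^2-|Y|^2\big)v^2\Big)+\Big(1-\frac C{cJ}\Big)\mathcal J-C\mathsf r\,e(v).$$
Here $2(Ys)^2-|Y|^2=1+O(\epsilon)$. Now fix $c$ small and $J$ large. For small $r_0$ we obtain
$$\mathcal I\ge\tfrac14\delta^2\epsilon\,e(v)+\tfrac12\mathcal J-C\rho\omega\,e(v).$$
Also $\tau^2(q-\Delta\varphi)^2v^2\le C(\epsilon+\tau\rho\omega)e(v)$. Hence, for large $\tau$ and all $v\in\mathcal H_c$ with $Pv\in L^2(\nu)$, inequality (2.5) yields
$$\tau^2\|Tv\|^2+\tau\int\big(\epsilon\,e(v)+\mathcal J\big)d\nu\le C\mathcal D,\qquad\mathcal D:=\|Pv\|^2+\tau\int\rho\omega\,e(v)\,d\nu.\tag{4.11}$$

### Step 4. The gain near $M$

Since $\bar y\le C\hat x$, we have $f''(y)\gtrsim\omega$. Thus $\mathcal J\gtrsim\tau^2\epsilon^4\omega v^2$ where $y\ge\ell$.

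For the region $y\le\ell$ we use the tangential field $\Xi=\epsilon^2\chi(y/2\ell)\,y\nabla y$. We have $a>0$, and $\epsilon x\le C\ell$ on the support of $\Xi$. So (4.6) gives
$$\operatorname{div}_\nu\Xi\ge\tfrac12\epsilon^4\chi(y/2\ell)-C\ell\epsilon-C\epsilon^4\mathbf 1_{\ell\le y\le2\ell}.$$
From $\int v^2\operatorname{div}_\nu\Xi\,d\nu=-2\int v\,\Xi v\,d\nu$ and Young's inequality,
$$\int_{y\le\ell}\epsilon^4v^2d\nu\lesssim\ell^2\int_{y\le2\ell}\langle\nabla y,\nabla v\rangle^2d\nu+\int_{\ell\le y\le2\ell}\epsilon^4v^2d\nu+\ell\int\epsilon v^2d\nu.$$
Multiply by $\tau^4$. We have $\ell\asymp1/\tau$, $f''\asymp\tau$ for $y\le2\ell$, and $\omega\lesssim\tau$. Together with (4.11), this gives
$$\tau^3\int\epsilon^4\omega v^2d\nu\le C\mathcal D.$$

Suppose that $v$ is supported in $\{r\le\rho<4r_0\}$. Lemma 2.4 applies with $w_0=\tau(\epsilon+\epsilon^4\omega)$. With $w=w_0+r/\rho$, it gives $\int w\,e(v)\,d\nu\le C\mathcal D$. Since $\tau\rho\omega\le C\rho^{1/2}w$, the second term of $\mathcal D$ can be absorbed when $r_0$ is small. By Lemma 2.2,
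$$\int w\,\hat e(v)\le C\|Pv\|^2.\tag{4.12}$$

### Step 5. Inversion in a thin tube

Estimate (4.12) concerns $L_G$, and its right side contains the singular factor $\psi^{-1}$. We now replace these by $L$ and $\hat\psi^{-1}$.

Let $u$ be as in Theorem 4.1, let $v=e^{\tau\varphi}u$, and let $\mathcal Q$ be the integral on the right of (4.2). Put
$$\Omega'=\{\tau x\le c_0,\ r\le\rho\le r_0\},\qquad\Omega=\{\tau x<3c_0,\ r/4<\rho<4r_0\}.$$
The bilinear form of $-P$ is $\mathfrak b(v,\phi)=\int GX(e^{-\tau\varphi}v)\cdot X(e^{\tau\varphi}\phi)$. For our $v$,
$$\mathfrak b(v,\phi)=\Gamma(\phi)-\int_{(\Omega')^c}e^{\tau\varphi}\phi\,Lu,$$
where
$$\Gamma(\phi)=\int_{\Omega'}\Big[(G-A)Xu\cdot X(e^{\tau\varphi}\phi)-e^{\tau\varphi}\phi\,Lu\Big].$$
By Cauchy–Schwarz and $|G-A|\le C\rho$,
$$\tau^2|\Gamma(\phi)|^2\le C\mathcal Q'\int\hat e(\phi),\qquad\mathcal Q':=\mathcal Q+\tau^2\int_{\Omega'}\rho^2\hat e(v).$$

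Let $\mathcal H_0$ be the closure of $C_c^\infty(\Omega)$ in $\mathcal H$. Each $z$-slice of $\Omega$ lies in a ball of radius $\varrho$ with $\varrho^b\le6bc_0|t|/\tau$. For $\phi\in\mathcal H_0$, the Dirichlet Poincaré inequality on the slices gives
$$\tau^2\|\phi\|^2\le4(6bc_0)^2\int|\partial_z\phi|^2\le\tfrac14\|\nabla\phi\|^2.$$
Since $|Y|^2\le2$, Lemma 2.2 shows that
$$\mathfrak b(\phi,\phi)=\int\big(|\nabla\phi|^2-\tau^2|Y|^2\phi^2\big)d\nu\gtrsim\int\hat e(\phi).$$
By Lax–Milgram there is $v_1\in\mathcal H_0$ with $\mathfrak b(v_1,\cdot)=\Gamma$ on $\mathcal H_0$, and
$$\tau^2\int\hat e(v_1)\le C\mathcal Q'.\tag{4.13}$$

Let $\chi_1$ be a product of cutoffs in $\tau x$ and in $s$. Choose it equal to $1$ near $\Omega'$ and supported in $\{\tau x\le2c_0,\ r/2\le\rho\le2r_0\}$. We have $|\nabla x|\le C$, $|\Delta x|\le C/x$ and $|\Delta s|\le C\tau$. Thus $|\nabla\chi_1|\le C\tau$ and $|\Delta\chi_1|\le C\tau^2$, and $\nabla\chi_1$ is tangential.

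Since $\Gamma(\chi_1\phi)=\Gamma(\phi)$, the function $v_2=v-\chi_1v_1\in\mathcal H_c$ satisfies
$$Pv_2=\mathbf 1_{(\Omega')^c}\,\frac{\rho^2}{b^2\psi}\,e^{\tau\varphi}Lu-2\langle\nabla\chi_1,\nabla v_1-\tau v_1Y\rangle-v_1\Delta\chi_1.$$
On $\operatorname{supp}u\setminus\Omega'$ we have $\psi\asymp\hat\psi$. With (4.13), this gives $\|Pv_2\|^2\le C\mathcal Q'$.

Apply (4.12) to $v_2$, with $r/2$ in place of $r$. Estimate $\chi_1v_1$ by (4.13), using $w\le C\tau^2$. We obtain
$$\int w\,\hat e(v)\le C\mathcal Q+C\tau^2\int_{\Omega'}\rho^2\hat e(v).$$
On $\Omega'$ we have $\omega\asymp\tau$, so $w\gtrsim\tau^2\rho^{\sigma/2}$ there. The last term can therefore be absorbed for small $r_0$. This proves Theorem 4.1. $\square$

## 5. Proof of Theorems 1 and 2

Both Carleman estimates extend to complex functions, by taking real and imaginary parts.

Let $r\le r_0/6$. Take a cutoff $\zeta(s)$, with bounded first and second derivatives, equal to $1$ on $\{r/2\le\rho\le r_0/2\}$ and supported in $\{r/4\le\rho\le3r_0/4\}$. Let $\mathcal A$ be the union of the two transition annuli.

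By Lemma 2.1 with $G=A$, we have $|X\zeta|\le C\psi^{1/2}\rho^{-1}$ and $|L\zeta|\le C\psi^{1/2}\rho^{-2}$. There is no singular part on $M$, since $AX\zeta$ is continuous and vanishes there. Hence
$$\rho^2\psi^{-1}\big|[L,\zeta]u\big|^2\le C\big(|Xu|^2+\rho^{-2}|u|^2\big)\mathbf 1_{\mathcal A}.\tag{5.1}$$

For Theorem 2, apply (3.1) to $\zeta u$ with $\tau\ge CK^\kappa$, and read $K'=0$ below.

For Theorem 1, apply (4.2) to $\zeta u$. By (1.1),
$$|L(\zeta u)|\le K\rho^{\sigma-2}\psi^\gamma|\zeta u|+K'\rho^{\sigma-1}|X(\zeta u)|+K'\rho^{\sigma-1}|X\zeta||u|+|[L,\zeta]u|.$$
The first two terms can be absorbed provided that, pointwise and with a large $C$,
$$CK^2\le\tau^3\omega\hat\psi^{2-2\gamma}=\tau^3\omega\hat x^{1+\alpha_1},\qquad CK'^2\le\tau\omega\hat\psi=\tau\omega\hat x^{1+\alpha_2}.\tag{5.2}$$
Since $1/\tau\le\hat x\le2$, the three terms of $\omega$ give, respectively,
$$\omega\hat x^{1+\alpha_i}\gtrsim\begin{cases}1,&\alpha_i<0,\\ \tau^{-\alpha_i},&\alpha_i>0,\\ 1/\log\tau,&\alpha_i=0.\end{cases}$$
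As $3-\alpha_1=2/\kappa$ and $1-\alpha_2=2/b$, condition (5.2) holds when $\tau\ge C(\Theta+\Theta')$.

The rest of the argument is the same for both theorems, and constants may now depend on $r_0$. We have $K+K'^2\le\tau^2$ and $|\varphi+b\log\rho|\le C$. Put $\varphi_1=\inf_{B_{r_0/3}}\varphi$. There is $c_1>0$ such that $\varphi\le\varphi_1-c_1$ on $\{r_0/2\le\rho<r_0\}$. In Theorem 1 this uses the smallness of $r_0$.

Write $H(r)=\|u\|_r^2$. We use (5.1), Caccioppoli's inequality on the two annuli, and $\tau^2\hat\psi\ge1$. They give
$$\int_{r/2\le\rho\le r_0/2}\Big(1+\frac r{\rho^3}\Big)e^{2\tau\varphi}|u|^2\le e^{C\tau}r^{-2-2b\tau}H(r)+C\tau^2e^{2\tau(\varphi_1-c_1)}H(r_0).$$
The left side is at least
$$e^{2\tau\varphi_1}\big(H(r_0/3)-H(r)\big)+e^{-C\tau}r^{-2-2b\tau}\big(H(2r)-H(r)\big).$$
Take $\tau$ to be a large constant multiple of $N$, so that $C\tau^2e^{-2c_1\tau}H(r_0)\le H(r_0/3)$. Since $|\varphi_1|\le C$, we conclude that $H(2r)\le e^{C\tau}H(r)$.

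This is the first inequality of (1.2). The second follows by iteration, since $H(r_0)\le e^{2N}H(r_0/3)$. $\square$

## 6. Proof of Theorem 3

Here $L=\Delta_z+|z|^{2\beta}\Delta_t$ and $F=z\cdot\partial_z+b\,t\cdot\partial_t$, and all derivatives are Euclidean. Fix $t_*>0$ such that the point $P_*=(0,t_*e_1)$ lies in $B_{r_0/3}$.

Each function $u_n$ below is bounded uniformly in $n$ and satisfies $\|u_n\|_{r_0/3}\ge n^{-C}$. So the logarithmic term in $N$ is $O(\log n)$. In each case (1.2) forces $N\gtrsim n$.

Choose smooth radial functions $\mathsf a>0$ and $\mathsf d\ge0$ on $\mathbb R^m$ such that $\mathsf a=1$ and $\mathsf d=0$ for $|\xi|\le\frac12$, and
$$\mathsf a=|\xi|^{-(m+\beta-1)/2},\qquad\mathsf d=|\xi|^b/b\qquad\text{for }|\xi|\ge1.$$
Put
$$W_0=\frac{\Delta\mathsf a}{\mathsf a},\qquad W_1=\frac{2\nabla\mathsf a\cdot\nabla\mathsf d}{\mathsf a}+\Delta\mathsf d,\qquad W_2=|\nabla\mathsf d|^2-|\xi|^{2\beta}.$$
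For $|\xi|\ge1$ we have $W_1=W_2=0$, and $W_0$ is a multiple of $|\xi|^{-2}$. Hence
$$|W_j|+|\xi\cdot\nabla W_j|\le C\min(1,|\xi|^{2\beta})\le C|\xi|^{2\beta\gamma}.$$

**The power $\kappa$ in Theorem 1, for all $m,k$.** With $\xi=n^{1/b}z$, let
$$\Psi=1+\mathsf d(\xi)/n-i(t_1-t_*),\qquad u_n=\mathsf a(\xi)\Psi^{-n}.$$
Then $Lu_n=V_nu_n$ with
$$V_n=n^{2/b}\big(W_0-W_1\Psi^{-1}+(1+1/n)W_2\Psi^{-2}\big).$$
Since $|\Psi|\ge1$, we have $|V_n|\le Cn^{1/\kappa}\psi^\gamma$ in $B_1$. Also $|u_n|\ge\frac12$ when $|\xi|\le\frac12$ and $|t_1-t_*|\le1/n$. On a small fixed ball $B_r$, however, $|u_n|\le Ce^{-n/C}$. Thus $N\gtrsim n\asymp K^\kappa$.

**The power $\kappa$ in Theorem 2, for $k\ge2$.** Let $(\varrho,\vartheta)$ be polar coordinates in the $(t_1,t_2)$-plane. Put $\mu=n/t_*$ and $\xi=\mu^{1/b}z$. With $J_n$ the Bessel function, let
$$u_n=\mathsf a(\xi)e^{-\mathsf d(\xi)}J_n(\mu\varrho)\cos n\vartheta.$$
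The potential $V_n=\mu^{2/b}(W_0-W_1+W_2)(\xi)$ is real, and $|V_n|+|FV_n|\le Cn^{1/\kappa}\psi^\gamma$. The classical bounds $|J_n|,|J_n'|\le1$ and $J_n(n)\asymp n^{-1/3}$ give the required lower bound for the norm near $P_*$. Finally, $u_n=O(\rho^{bn})$ at the origin. Thus $N\gtrsim n\asymp K^\kappa$.

**The power $2/3$, for $k\ge2$.** Meshkov [M] constructed a nonzero complex function $\mathsf u$ on $\mathbb R^2$ with $|\Delta\mathsf u|\le C|\mathsf u|$ and $|\mathsf u(\xi)|\le C\exp(-|\xi|^{4/3}/C)$. Put
$$u_n=\mathsf u\big(n^{3/4}(t_1-t_*),\,n^{3/4}t_2\big).$$
Then $|Lu_n|\le Cn^{3/2}\psi|u_n|$ in $B_1$, and $|u_n|\le Ce^{-n/C}$ on a small fixed ball $B_r$. Thus $N\gtrsim n\asymp K^{2/3}$. $\square$
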